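# Under-acquisition of information in random serial dictatorship: a proof by counting seats

Claude

*Autonomous unpublished manuscript*

**Abstract.** Artemov (2021) shows that too few applicants learn their preferences when school seats are assigned by random serial dictatorship. This note gives a short proof. When utility is added up over seats, welfare depends on a single cutoff, which can be found by counting. The proof compares the equilibrium with every lower level of learning, so it locates the global optimum. It also yields a necessary and sufficient condition for under-acquisition at interior equilibria.

*JEL classification:* D47, D82

*Keywords:* School choice, information acquisition, random serial dictatorship

&nbsp;

An applicant who researches schools may discover that a popular one does not suit her. She weighs her own gain from going elsewhere, but not the value of the seat she leaves behind. This suggests that applicants learn too little. The difficulty is that learning moves admission cutoffs, and some of these movements hurt other applicants.

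The main theorem of Artemov (2021, Theorem 4) resolves this in a three-school market. Suppose that not everyone is informed in equilibrium, and that at most a third of the applicants put the publicly second-ranked school first. Then a planner would inform more applicants.

The original proof orders the two cutoffs by a case analysis and solves a pair of market-clearing equations. It then computes the expected utilities of informed and uninformed applicants, and differentiates both cutoffs. We replace these steps with two observations.

1. The scarce schools are always full, so the common part of total utility is constant. The rest is proportional to the mass of informed applicants who have more than one school to choose from.
2. The mass of applicants who have a choice is $2q+qs(1-s)$. Here $q$ is the quota and $s$ is the odds that an applicant departs from the public ranking. The "one third" condition says that $s\le 1/2$, the range in which $s(1-s)$ increases.

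The theorem then takes a few lines. The conclusion is also more complete. The original proof ends by showing that welfare has a positive derivative at the equilibrium. Since welfare need not be concave, this leaves open a global optimum at a lower level of learning. Our proof excludes one. We also show that the statement needs a proviso when learning is prohibitively expensive, a case that the original proof implicitly sets aside.

The model, the threshold $1/3$ and the formula for the private gain from learning are Artemov's, and our cutoff is his in a different variable. The continuum framework is that of Azevedo and Leshno (2016). Following schools as they run out of seats is familiar from Bogomolnaia and Moulin (2001) and Che and Kojima (2010). Adding up common and idiosyncratic utility object by object is also standard; see, for example, Che and Tercieux (2018). Our contribution is to apply these two devices to this theorem. We assume no result from these papers.

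Related work asks different questions. Noda (2022) studies the disclosure of choice sets when learning has a positive externality, Maxey (2024) compares search protocols, and Artemov and Pan (2026) study partial disclosure of priorities. We know of no proof of the theorem other than the original one.

Section 1 gives an example and Section 2 states the model. Sections 3 and 4 contain the entire proof. Section 5 examines the hypotheses, and Section 6 concludes. The appendix, which the main proof does not use, also covers Artemov's two extensions.

## 1. An example

Schools $A$ and $B$ each have 27 seats per 100 applicants, and $C$ has room for everyone. They are worth $1$, $\frac12+\epsilon$ and $0$, where $\epsilon$ is $-1$, $0$ or $1$ with equal probability. Three quarters of the applicants know their $\epsilon$. Applicants choose in random order.

Of the first 36 applicants, 27 fill $A$. The other 9 know that $\epsilon=1$ and take $B$. Of the next 24, 18 fill $B$. The other 6 know that $\epsilon=-1$ and take $C$. Nobody else has a choice.

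The common values of the seats add up to $27+13.5$, whoever occupies them. The first group brings shocks totalling 9 into $B$. The shocks of the second group total zero, and those who go to $C$ take $-6$ with them, so this group brings 6. Learning therefore adds 15 to total utility. Yet the 15 applicants who act on their information gain only $\frac12$ each by doing so.

## 2. Setup

There is a unit mass of applicants $i\in[0,1]$. Schools $A$ and $B$ each have quota $q\in(0,1/3]$, and school $C$ has quota 1. Utilities are
$$u_i(A)=1,\qquad u_i(B)=\tfrac12+\epsilon_i,\qquad u_i(C)=0 .$$
The shocks have a common distribution with mean zero, symmetric about zero and with no atoms at $\pm\frac12$. Let
$$p=\Pr(\epsilon>\tfrac12)\in(0,\tfrac12],\qquad \mathcal G=E[\epsilon-\tfrac12\mid \epsilon>\tfrac12].$$
Applicant $i$ can observe $\epsilon_i$ by paying $c(i)$, where $c$ is continuous and strictly increasing.

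After the learning decisions, random serial dictatorship (RSD) gives each applicant a uniform position in a queue, independent of her cost and shock. As usual in a continuum, masses equal probabilities. An applicant's report does not affect which schools are open at her turn, so she reports truthfully and receives the open school with the highest expected utility given her information.

Suppose that the applicants $i\le\gamma$ are informed. Let $\Delta U(\gamma)$ be an applicant's expected gain from being informed, before costs. A fraction $\gamma\in(0,1)$ is an *equilibrium* if $c(\gamma)=\Delta U(\gamma)$. Zero is an equilibrium if $c(0)\ge\Delta U(0)$, and one is an equilibrium if $c(1)\le\Delta U(1)$.

Social welfare $SW(\gamma)$ is total utility less $\int_0^\gamma c(i)\,di$. A *social optimum* $\gamma^{SO}$ is any maximizer of $SW$ on $[0,1]$.

## 3. Equilibria in Random Serial Dictatorship

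Say that an applicant *switches* if she passes over the open school that comes first in the public ranking $ABC$. While all schools are open, the switchers are the informed applicants with $\epsilon>\frac12$, and they take $B$. While only $B$ and $C$ are open, they are the informed applicants with $\epsilon<-\frac12$, and they take $C$. In both phases there are
$$s=\frac{\gamma p}{1-\gamma p}\le 1$$
switchers per non-switcher.

Thus, while $q$ non-switchers fill $A$, a mass $sq\le q$ of switchers enters $B$. Then $(1-s)q$ non-switchers fill the rest of $B$, while $s(1-s)q$ switchers go to $C$. The mass of applicants who have a choice, which is the cutoff of $B$, is therefore
$$b(\gamma)=2q+qs(1-s).\tag{1}$$
This is at most $9q/4<1$, so both schools do fill. Since $s$ increases with $\gamma$, and $s\le\frac12$ exactly when $\gamma p\le\frac13$,
$$b'(\gamma)\ge0\quad\text{whenever }\gamma p\le\tfrac13.\tag{2}$$

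An informed applicant has a choice with probability $b(\gamma)$. In either phase she switches with probability $p$, and gains $\mathcal G$ on average when she does. Hence
$$\Delta U(\gamma)=p\,\mathcal G\,b(\gamma).\tag{3}$$

## 4. Socially optimal information acquisition under RSD

Since $A$ and $B$ are full, total utility is $\frac32q$ plus the sum of the shocks of those seated in $B$. Uninformed applicants contribute zero to this sum, because their assignments are independent of their shocks. An informed applicant contributes $E[\epsilon\mathbf 1_{\{\epsilon>1/2\}}]$ on average in the first phase, and $E[\epsilon\mathbf 1_{\{\epsilon>-1/2\}}]$ in the second. By symmetry, both equal
$$m=p\,(\mathcal G+\tfrac12).$$
The two phases contain a mass $\gamma b(\gamma)$ of informed applicants, so
$$SW(\gamma)=\tfrac32q+m\gamma\, b(\gamma)-\int_0^\gamma c(i)\,di.\tag{4}$$
This function is continuously differentiable. In particular, a social optimum exists.

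**Theorem 1** (Artemov, 2021)**.** *Let $\gamma^{Eq}<1$ be an equilibrium with $\gamma^{Eq}p\le\frac13$. If $\gamma^{Eq}=0$, assume that $c(0)<\Delta U(0)+pq$. Then every social optimum satisfies $\gamma^{SO}>\gamma^{Eq}$.*

*Proof.* Write $e=\gamma^{Eq}$. We have $c(e)<m\,b(e)$. For $e>0$ this follows from (3) and $m>p\mathcal G$. For $e=0$ it is the stated assumption, since $b(0)=2q$.

If $\gamma<e$, then $b(\gamma)\le b(e)$ by (2), and $c\le c(e)$ on $[\gamma,e]$. So (4) gives
$$SW(e)-SW(\gamma)\ \ge\ (e-\gamma)\,\big[m\,b(e)-c(e)\big]>0 .$$
No optimum lies below $e$. Nor is $e$ an optimum, because $e<1$ and, by (2) again,
$$SW'(e)=\big[m\,b(e)-c(e)\big]+m\,e\,b'(e)>0.\qquad\blacksquare$$

## 5. Tightness of the conditions

The original statement has no proviso at $\gamma^{Eq}=0$, but its proof starts from $c(\gamma^{Eq})=\Delta U(\gamma^{Eq})$, which implies ours. Without a proviso the statement is false, and our bound on $c(0)$ is the best possible.

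**Example.** Take any $c_0\ge\Delta U(0)+pq=2qm$, and let $c(i)=c_0+2qm\,i$. Then zero is an equilibrium. For $\gamma>0$ we have $s(1-s)<s\le\gamma$, so (1) and (4) give
$$SW(\gamma)-SW(0)<m\gamma(2q+q\gamma)-c_0\gamma-qm\gamma^2\le0 .$$
Zero is thus the only social optimum.

Artemov shows by example that $\frac13$ cannot be raised unless the distribution is restricted. Formula (4) gives the exact restriction.

**Theorem 2.** *Let $\gamma^{Eq}\in(0,1)$ be an equilibrium and put $x=\gamma^{Eq}p$. If*
$$\mathcal G\,x\,(3x-1)<1-2x,\tag{5}$$
*then every social optimum exceeds $\gamma^{Eq}$. Otherwise, none does.*

The proof is in Appendix A.1.

## 6. Conclusion

An applicant who switches gains $\mathcal G$ on average, net of the $\frac12$ in common value that she gives up. Society does not lose that $\frac12$, because someone else takes the seat. Learning is therefore undervalued as long as it does not reduce the mass of applicants who have a choice, and the count (1) shows when that is so.

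## Appendix

### A.1 Omitted proof

*Proof of Theorem 2.* Let $e=\gamma^{Eq}$ and $y(\gamma)=\gamma b(\gamma)$. From $b=q(1+s)(2-s)$ and $\gamma p=s/(1+s)$ we get $py=qs(2-s)$. Since $ds/d\gamma=p(1+s)^2$,
$$y'(\gamma)=2q(1-s)(1+s)^2 .$$
This rises until $s=\frac13$ and falls afterwards. By (4), $SW'=my'-c$. Substituting $c(e)=p\mathcal G b(e)$ and $s=x/(1-x)$ gives
$$SW'(e)=\frac{pq}{(1-x)^3}\big[1-2x-\mathcal Gx(3x-1)\big].$$

Suppose (5) fails. Then $SW'(e)\le0$ and $x>\frac13$, so $s>\frac12$ on $[e,1]$. Hence $SW'$ is strictly decreasing there, and no optimum exceeds $e$.

Suppose (5) holds. Then $SW'(e)>0$, so $e$ is not an optimum. The function $\phi=my'-c(e)$ is continuous, single-peaked and positive at $e$. So the subset of $[0,e]$ on which it is positive is an interval ending at $e$. Take $\gamma<e$. If $\gamma$ lies in that interval, then $\int_\gamma^e\phi>0$. If not, then $\phi\le0$ on $[0,\gamma]$, and
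$$\int_\gamma^e\phi\ \ge\ \int_0^e\phi=e\,[m\,b(e)-c(e)]>0 .$$
In both cases $SW(e)-SW(\gamma)\ge\int_\gamma^e\phi>0$. $\blacksquare$

### A.2 $N$-school environment

In the two extensions, an informed applicant's contribution differs across phases, so we need a substitute for (4).

Let schools $1,\dots,N$ have expected values $U_1>\dots>U_N$ and positive quotas with $\sum_{k<N}q_k<1\le\sum_k q_k$. Let $p_1>0$ be the probability that an informed applicant's favorite is not school 1. The cutoff $r_k$ is the position in the queue at which school $k$ fills, or 1 if it never does.

Fix an equilibrium $e<1$. Here and in Appendix A.3 we make two assumptions that are implicit in the original arguments: the marginal applicant is indifferent, $c(e)=\Delta U(e)$, and school 1 is oversubscribed, $q_1<1-ep_1$. The following lemma adapts the comparison by which Artemov (2021, Theorem 3) ranks equilibria.

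**Lemma 1.** *Suppose that on $[0,\bar\gamma]$, for some $\bar\gamma\in(e,1]$, the schools fill in the public order and each cutoff is non-decreasing in $\gamma$. Then every social optimum exceeds $e$.*

*Proof.* Put $V_k=E[\max_{j\ge k}u_i(j)]$, so that $V_k\ge V_{k+1}$. Uninformed and informed applicants obtain, respectively,
$$W_0=U_N+\sum_{k<N}(U_k-U_{k+1})r_k,\qquad W_1=V_N+\sum_{k<N}(V_k-V_{k+1})r_k .$$
Both are non-decreasing in $\gamma$. Moreover, $r_1=q_1/(1-\gamma p_1)$ up to and slightly beyond $e$, so $W_0$ grows there at a rate of at least $(U_1-U_2)q_1p_1>0$. Since $W_1(e)-W_0(e)=c(e)$,
$$SW(\gamma)-SW(e)=(1-\gamma)[W_0(\gamma)-W_0(e)]+\gamma[W_1(\gamma)-W_1(e)]+\int_e^\gamma[c(e)-c(i)]\,di .$$
For $\gamma<e$, the first term is negative and the others are non-positive. For $\gamma=e+h$ with $h\downarrow0$, the first is at least a positive constant times $h$, the second is non-negative, and the third is $o(h)$. $\blacksquare$

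In Artemov's $N$-school environment, an informed applicant prefers school $k+1$ to school $k$ with probability $p\in(0,1)$, and never prefers a school $j\ge k+2$ to school $k$. We use no other feature of the distribution.

**Theorem 3.** *In this environment, if $ep<q_k/(2q_{k-1}+q_k)$ for $k=2,\dots,N$, then every social optimum exceeds $e$.*

*Proof.* With $s$ as in Section 3, the hypothesis says that $2sq_{k-1}<q_k$ at $\gamma=e$. These inequalities therefore hold on some $[0,\bar\gamma]$ with $\bar\gamma>e$. Define polynomials in $s$ by
$$w_1=sq_1,\qquad w_k=s\,(q_k-w_{k-1}).$$
We claim that $0\le w_k'\le q_k$ on the corresponding range of $s$. This is clear for $k=1$. If it holds for $k-1$, then integrating from zero gives $0\le w_{k-1}\le sq_{k-1}$. Hence
$$w_k'=q_k-w_{k-1}-s\,w_{k-1}'\in[\,q_k-2sq_{k-1},\ q_k\,],$$
which proves the claim.

Now count as in Section 3. While non-switchers fill the remaining seats of school $k<N$, a mass $w_k\le sq_k<q_{k+1}$ of switchers enters school $k+1$. So the schools fill in order, and $r_k=\min\{1,\ q_1+\dots+q_k+w_k\}$ is non-decreasing. Lemma 1 applies. $\blacksquare$

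### A.3 Non-symmetric distribution and three schools

Return to three schools, with quotas $q_A\le q_B$ and a mean-zero shock that need not be symmetric. Let $p_A=\Pr(\epsilon>\frac12)>0$ and $p_C=\Pr(\epsilon<-\frac12)$.

**Theorem 4.** *If $p_C=0$ or $p_Ap_C>1-2(1-p_A)^2$, then every social optimum exceeds $e$.*

*Proof.* In both cases $p_A\le\frac12$. In the first, apply Markov's inequality to $\epsilon+\frac12\ge0$. In the second, $p_C\le1-p_A$ gives $1-3p_A+p_A^2>0$, which fails on $[\frac12,1]$.

The odds of switching are now $s=\gamma p_A/(1-\gamma p_A)\le1$ in the first phase and $t=\gamma p_C/(1-\gamma p_C)$ in the second. By the same count, $A$ fills first, and the cutoff of $B$ is
$$\min\{1,\ q_A+q_B+(q_B-q_A)\,t+q_A\,t(1-s)\}.$$
By Lemma 1, it suffices that $t(1-s)$ be non-decreasing. It vanishes if $p_C=0$. Otherwise, as in Artemov's calculation,
$$\frac{d}{d\gamma}\,t(1-s)=\frac{p_C\,[\,1-4\gamma p_A+\gamma^2p_A(2p_A+p_C)\,]}{(1-\gamma p_A)^2(1-\gamma p_C)^2}.$$
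The bracket is non-increasing on $[0,1]$ because $2p_A+p_C\le2$, and it is positive at $\gamma=1$ by hypothesis. $\blacksquare$
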